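\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Mat}{\mathbb{C}^{m\times m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Matrix-Valued Positive Semidefiniteness]{On Matrix-Valued Positive
Semidefiniteness Without Representing Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gesztesy and Pang characterized conditional positive semidefiniteness of
$F\colon\bbR^n\to\Mat$ by $L^1$-boundedness and a trace inequality for the
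Fourier multipliers whose symbols are the entrywise exponentials of $tF$,
$t>0$. We give a short, self-contained proof based on finite Fej\'er sums. It
requires no form of Bochner's theorem, no multiplier theorem, and no
matrix-valued measures. We also show with one test function that for
$m\geq2$ these multipliers never preserve positivity.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

We begin with the notions needed to state the theorem that is the subject of
this note. The integers $m,n\in\bbN$ are fixed throughout.

\begin{definition}\label{d1.1}
Let $A\in\bbC^{M\times M}$, $M\in\bbN$, and $F\colon\bbR^n\to\Mat$.\\[1mm]
$(i)$ We call $A$ {\bf positive semidefinite}, and write $A\geq0$, when
$(c,Ac)\geq0$ for every $c\in\bbC^M$. We call $A$ {\bf conditionally positive
semidefinite} when $A=A^*$ and $(c,Ac)\geq0$ for every $c\in\bbC^M$ whose
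entries sum to zero.\\[1mm]
$(ii)$ The function $F$ has either of these properties when every block matrix
\begin{equation}\label{1.1}
\{F(x_p-x_q)\}_{1\leq p,q\leq N}\in\bbC^{mN\times mN},\quad
x_1,\dots,x_N\in\bbR^n,\; N\in\bbN,
\end{equation}
has it.\\[1mm]
$(iii)$ The {\bf Hadamard exponential} of $A$ is
$\exp_H(A)=\{e^{A_{j,k}}\}_{1\leq j,k\leq M}$. For functions it is taken
pointwise.\\[1mm]
$(iv)$ A bounded operator $T$ on $L^2(\bbR^n,\Mat)$ is {\bf positivity
preserving} when $f(x)\geq0$ a.e.\ implies $(Tf)(x)\geq0$ a.e.
\end{definition}

A bounded measurable $G\colon\bbR^n\to\Mat$ defines the bounded operator
$G(-i\nabla)f=(f^\wedge G)^\vee$ on $L^2(\bbR^n,\Mat)$. For
$f\in C_0^\infty(\bbR^n,\Mat)$ we always use the continuous representative
\begin{equation}\label{1.2}
(G(-i\nabla)f)(x)=(2\pi)^{-n/2}\int_{\bbR^n}e^{ix\cdot\xi}f^\wedge(\xi)G(\xi)
\,d^n\xi,\quad x\in\bbR^n.
\end{equation}

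For $m=1$, conditional positive semidefiniteness of $F$ is tied to positive
semidefiniteness of $e^{tF}$ by Schoenberg's theorem \cite{Sc38}, and to
positivity preservation by $e^{tF(-i\nabla)}$ by
\cite[Theorem~XIII.52]{RS78}. The central result of Gesztesy and Pang
\cite{GP17} gives the matrix-valued form of both connections:

\begin{theorem}[{\cite[Theorem~4.11]{GP17}}]\label{t1.2}
Suppose that $F\colon\bbR^n\to\Mat$ is continuous and that the real parts of
its entries are bounded above. Put $T_t=(\exp_H(tF))(-i\nabla)$, $t>0$. Then
$(i)$--$(iii)$ are equivalent:\\[1mm]
$(i)$ For every $t>0$, the restriction of $T_t$ to $C_0^\infty(\bbR^n,\Mat)$
extends to a bounded operator on $L^1(\bbR^n,\Mat)$, and
\begin{equation}\label{1.3}
\tr\big((T_tf)(0)\big)\geq0,\quad 0\leq f\in C_0^\infty(\bbR^n,\Mat).
\end{equation}
$(ii)$ For every $t>0$, the function $\exp_H(tF)$ is positive
semidefinite.\\[1mm]
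$(iii)$ The function $F$ is conditionally positive semidefinite.\\[1mm]
When they hold, \eqref{1.3} is also valid with any $x\in\bbR^n$ in place of
the point $0$.
\end{theorem}

Our purpose is to prove Theorem~\ref{t1.2} directly from the definitions. Its
analytic content is the equivalence of $(i)$ and $(ii)$. In \cite{GP17} both
implications pass through a matrix-valued measure with Fourier transform
$\exp_H(tF)$. That argument uses Berberian's extension \cite{Be66} of Bochner's
theorem, the description of all matrix-valued $L^1$-multipliers
\cite[Theorem~4.4]{GP17}, an order-preserving duality between matrix-valued
measures and continuous functions \cite[Lemma~5]{Ch02}, and an approximation
lemma for nonnegative functions. The sequel \cite{GP17a}, on vector-valued
functions, likewise rests on Bochner's theorem and the $L^1$-multiplier theorem.

None of these tools is needed, because the measure need not be constructed:
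\begin{itemize}
\item For $(ii)\Rightarrow(i)$ we approximate $T_t$ by convolutions with
trigonometric polynomials. These are nonnegative by the definition of positive
semidefiniteness, and their integrals over a period cube are known exactly.
The trace inequality and the $L^1$-bound both pass to the limit.
\item For $(i)\Rightarrow(ii)$ we insert a cut-off rank-one trigonometric
polynomial into \eqref{1.3}. Boundedness in $L^1$ is not used, so it is a
consequence of \eqref{1.3}.
\end{itemize}
Apart from elementary properties of the Fourier transform and density of test
functions in $L^1$, the analysis consists of dominated convergence and Fatou's
lemma. We also prove the two companion results of \cite{GP17}: the Schoenberg
theorem for arbitrary $F$ \cite[Theorem~4.9]{GP17}, and the failure of
positivity preservation for $m\geq2$ \cite[Theorem~4.15]{GP17}. The latter,
also derived there from the representing measure, turns out to require neither
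continuity nor conditional positive semidefiniteness.

The devices we use are classical. Nonnegativity of Fej\'er sums is the opening
step of the usual proof of Herglotz's theorem (see, e.g.,
\cite[Sect.~I.7]{Ka04}). For passages from discrete groups to Bochner's theorem
see \cite[Sect.~VI.2]{Ka04} and \cite{Tl15}. Riemann sums and slowly varying
cutoffs are the standard means of transferring multipliers between tori and
$\bbR^n$, as in de Leeuw's theorem \cite{dL65} and its converse (see
\cite[Sect.~VII.3]{SW71}). What we add is the observation that they yield
$(i)\Leftrightarrow(ii)$ with no compactness or representation theorem. We
claim no novelty for the few lines of linear algebra behind
$(ii)\Leftrightarrow(iii)$. They follow
\cite[Ch.~3, Lemma~2.1 and Theorem~2.2]{BCR84}, as does the treatment of real
matrix-valued functions by D\"orr and Schlather \cite[Sect.~3]{DS21}, and are
included to make the proof complete.

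Section~\ref{s2} contains this linear algebra, and Section~\ref{s3} records
three properties of Fej\'er sums. Theorem~\ref{t1.2} and the failure of
positivity preservation are proved in Section~\ref{s4}.

\smallskip

We close the introduction with our notation. The scalar product on $\bbC^M$ is
$(u,v)=u^*v$, the standard basis is $e_1,\dots,e_M$, and $I_M$ is the identity
matrix. All entries of $J_M\in\bbC^{M\times M}$ equal $1$, and $\circ$ denotes
the entrywise product. We write $\|A\|$ for the operator norm of a matrix and
$\|f\|_1=\int_{\bbR^n}\|f(x)\|\,d^nx$. The space $C_0^\infty$ consists of
smooth, compactly supported functions. The Fourier transform, with inverse
$f\mapsto f^\vee$, and the convolution are
\[
f^\wedge(\xi)=(2\pi)^{-n/2}\int_{\bbR^n}e^{-i\xi\cdot y}f(y)\,d^ny,\qquad
(f*K)(x)=\int_{\bbR^n}f(y)K(x-y)\,d^ny.
\]

\section{Hadamard Exponentials: Schoenberg's Theorem}\label{s2}

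This section concerns finite matrices only, so $F$ needs no regularity here.

\begin{lemma}[cf.\ {\cite[Ch.~3, Theorem~2.2]{BCR84}}]\label{l2.1}
A matrix $A\in\bbC^{M\times M}$ is conditionally positive semidefinite if and
only if $\exp_H(tA)\geq0$ for every $t>0$.
\end{lemma}

\begin{proof}
Let $A$ be conditionally positive semidefinite. Put $a_j=A_{j,1}-A_{1,1}/2$ and
\[
B_{j,k}=(e_j-e_1,A(e_k-e_1))=A_{j,k}-a_j-\overline{a_k}.
\]
Then $B\geq0$, since the entries of any $\sum_kc_k(e_k-e_1)$ sum to zero.
Entrywise products preserve positive semidefiniteness (Schur's theorem): such
matrices are sums of terms $uu^*$, and
$(uu^*)\circ(vv^*)=(u\circ v)(u\circ v)^*$. The exponential series therefore
gives $\exp_H(tB)\geq0$, and hence
\[
\exp_H(tA)=D\exp_H(tB)D^*\geq0,\quad D=\diag(e^{ta_1},\dots,e^{ta_M}).
\]
Conversely, if $\exp_H(tA)\geq0$, then $t^{-1}[\exp_H(tA)-J_M]$ is
conditionally positive semidefinite. So is its limit $A$ as $t\downarrow0$.
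\end{proof}

\begin{theorem}[{\cite[Theorem~4.9]{GP17}}]\label{t2.2}
A function $F\colon\bbR^n\to\Mat$ is conditionally positive semidefinite if and
only if $\exp_H(tF)$ is positive semidefinite for every $t>0$. If this is the
case and $F(0)\leq0$, then
\begin{equation}\label{2.1}
\{F(x_p-x_q)-F(x_p)-F(x_q)^*\}_{1\leq p,q\leq N}\geq0
\end{equation}
for all $N\in\bbN$ and $x_1,\dots,x_N\in\bbR^n$.
\end{theorem}

\begin{proof}
The equivalence is Lemma~\ref{l2.1} for the matrices \eqref{1.1}. Their
self-adjointness gives $F(-x)=F(x)^*$. For $c_1,\dots,c_N\in\bbC^m$, adjoin
$x_0=0$ and $c_0=-\sum_{p=1}^Nc_p$. Then
\begin{align*}
&\sum_{p,q=1}^N\big(c_p,[F(x_p-x_q)-F(x_p)-F(x_q)^*]c_q\big)\\
&\quad=\sum_{p,q=0}^N(c_p,F(x_p-x_q)c_q)-(c_0,F(0)c_0)\geq0.\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{r2.3}
As noted in \cite[Remark~4.10]{GP17}, the last assertion has no converse in the
matrix case. The constant function $F=-I_m$, $m\geq2$, already shows this.
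Every block in \eqref{2.1} is then $I_m$, so \eqref{2.1} holds, whereas
$(e_1-e_2,F(0)(e_1-e_2))=-2$.\hfill$\diamond$
\end{remark}

\section{Preliminaries on Matrix-Valued Fej\'er Sums}\label{s3}

We now introduce the kernels that take the place of the representing measure.
Let $G\colon\bbR^n\to\Mat$ be bounded and continuous. For $r\in\bbN$, consider
the grid $\Lambda_r=r^{-1}\{1,\dots,r^2\}^n$, the cube
$Q_r=[-\pi r,\pi r]^n$, and the finite sum
\begin{equation}\label{3.1}
K_r(x)=(2\pi)^{-n}r^{-3n}\sum_{\xi,\eta\in\Lambda_r}
e^{ix\cdot(\xi-\eta)}G(\xi-\eta),\quad x\in\bbR^n.
\end{equation}

\begin{lemma}\label{l3.1}
The functions $K_r$ have the following properties:\\[1mm]
$(i)$ If $G$ is positive semidefinite, then $K_r(x)\geq0$ for all
$x\in\bbR^n$.\\[1mm]
$(ii)$ $\int_{Q_r}K_r(x-y)\,d^nx=G(0)$ for all $y\in\bbR^n$.\\[1mm]
$(iii)$ $\lim_{r\to\infty}(f*K_r)(x)=(G(-i\nabla)f)(x)$ for all
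$f\in C_0^\infty(\bbR^n,\Mat)$, $x\in\bbR^n$.
\end{lemma}

\begin{proof}
$(i)$ For $v\in\bbC^m$ put $c_\xi=e^{-ix\cdot\xi}v$. Then $(v,K_r(x)v)$ is a
positive multiple of $\sum_{\xi,\eta}(c_\xi,G(\xi-\eta)c_\eta)\geq0$.

$(ii)$ Since $\xi-\eta\in r^{-1}\bbZ^n$, the terms of the sum in \eqref{3.1}
with $\xi\neq\eta$ integrate to zero over any translate of $Q_r$. Each of the
other $r^{2n}$ terms integrates to $(2\pi r)^nG(0)$.

$(iii)$ An integer $k$ is a difference of two elements of $\{1,\dots,r^2\}$ in
$\max(r^2-|k|,0)$ ways. Hence $\zeta\in r^{-1}\bbZ^n$ occurs as $\xi-\eta$ in
\eqref{3.1} exactly $r^{2n}w_r(\zeta)$ times, where
$w_r(\zeta)=\prod_{j=1}^n\max(1-|\zeta_j|/r,0)$. Fix $x$ and put
$h(\zeta)=(2\pi)^{-n/2}e^{ix\cdot\zeta}f^\wedge(\zeta)G(\zeta)$. Integrating
term by term gives the Riemann sum
\begin{equation}\label{3.2}
(f*K_r)(x)=r^{-n}\sum_{\zeta\in r^{-1}\bbZ^n}w_r(\zeta)h(\zeta)
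=\int_{\bbR^n}(w_rh)\big(r^{-1}\lfloor r\xi\rfloor\big)\,d^n\xi,
\end{equation}
with the integer part taken coordinatewise. The function $h$ is continuous and
rapidly decreasing, $0\leq w_r\leq1$, and $w_r\to1$ locally uniformly. As
$|r^{-1}\lfloor r\xi\rfloor-\xi|\leq\sqrt n/r$, the last integrand tends to
$h(\xi)$, and its norm is at most $C(1+|\xi|)^{-n-1}$ with $C$ independent of
$r$. By dominated convergence, \eqref{3.2} tends to \eqref{1.2}.
\end{proof}

\section{Fourier Multipliers With Positive Semidefinite Symbols}\label{s4}

The equivalence of $(i)$ and $(ii)$ in Theorem~\ref{t1.2} holds for each $t$
separately and does not depend on the exponential form of the symbol. We prove
it in that generality.

\begin{theorem}\label{t4.1}
For bounded, continuous $G\colon\bbR^n\to\Mat$ and $T=G(-i\nabla)$, the
following are equivalent:\\[1mm]
$(\alpha)$ $G$ is positive semidefinite.\\[1mm]
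$(\beta)$ $\tr((Tf)(0))\geq0$ for all
$0\leq f\in C_0^\infty(\bbR^n,\Mat)$.\\[1mm]
When they hold, $\tr((Tf)(x))\geq0$ for all such $f$ and all $x\in\bbR^n$, and
\begin{equation}\label{4.1}
\|Tf\|_1\leq\tr(G(0))\,\|f\|_1,\quad f\in C_0^\infty(\bbR^n,\Mat).
\end{equation}
\end{theorem}

\begin{proof}
Assume $(\alpha)$, so that $K_r\geq0$ by Lemma~\ref{l3.1}\,$(i)$. Matrices
$A,B\geq0$ satisfy $\tr(AB)=\tr(A^{1/2}BA^{1/2})\geq0$ and $\|B\|\leq\tr(B)$.
For $f\geq0$, the first inequality and Lemma~\ref{l3.1}\,$(iii)$ give
\[
\tr((Tf)(x))=\lim_{r\to\infty}\int_{\bbR^n}\tr\big(f(y)K_r(x-y)\big)\,d^ny\geq0,
\quad x\in\bbR^n,
\]
and in particular $(\beta)$. For arbitrary $f\in C_0^\infty(\bbR^n,\Mat)$, the
second inequality and Lemma~\ref{l3.1}\,$(ii)$ give
\begin{align*}
\int_{Q_r}\|(f*K_r)(x)\|\,d^nx
&\leq\int_{\bbR^n}\|f(y)\|\int_{Q_r}\tr(K_r(x-y))\,d^nx\,d^ny\\
&=\tr(G(0))\,\|f\|_1.
\end{align*}
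The cubes $Q_r$ increase to $\bbR^n$, so Lemma~\ref{l3.1}\,$(iii)$ and Fatou's
lemma yield \eqref{4.1}.

Now assume $(\beta)$, and let $x_p\in\bbR^n$, $c_p\in\bbC^m$, $1\leq p\leq N$.
Choose a scalar function $0\leq\phi\in C_0^\infty(\bbR^n)$ with $\phi(0)=1$.
With $u(y)=\sum_{q=1}^Ne^{-ix_q\cdot y}c_q$ and $\varepsilon>0$, put
\[
f_\varepsilon(y)=\phi(\varepsilon y)\,u(y)u(y)^*
=\sum_{p,q=1}^N\phi(\varepsilon y)\,e^{i(x_p-x_q)\cdot y}\,c_qc_p^*.
\]
Then $0\leq f_\varepsilon\in C_0^\infty(\bbR^n,\Mat)$. The term with indices
$p,q$ has Fourier transform
$\varepsilon^{-n}\phi^\wedge((\xi-x_p+x_q)/\varepsilon)\,c_qc_p^*$. We insert it
in \eqref{1.2} and substitute $\xi=x_p-x_q+\varepsilon\zeta$. Since
$\tr(c_qc_p^*A)=(c_p,Ac_q)$, we find
\begin{align*}
0\leq\tr((Tf_\varepsilon)(0))
&=(2\pi)^{-n/2}\int_{\bbR^n}\phi^\wedge(\zeta)
\sum_{p,q=1}^N\big(c_p,G(x_p-x_q+\varepsilon\zeta)c_q\big)\,d^n\zeta\\
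&\underset{\varepsilon\downarrow0}{\longrightarrow}
\sum_{p,q=1}^N(c_p,G(x_p-x_q)c_q),
\end{align*}
by dominated convergence and
$(2\pi)^{-n/2}\int_{\bbR^n}\phi^\wedge(\zeta)\,d^n\zeta=\phi(0)=1$. This is
$(\alpha)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1.2}]
For each $t>0$, the hypotheses make $G=\exp_H(tF)$ bounded and continuous.
Since $C_0^\infty(\bbR^n,\Mat)$ is dense in $L^1(\bbR^n,\Mat)$,
Theorem~\ref{t4.1} gives $(i)\Leftrightarrow(ii)$ as well as the trace
inequality at every point. Theorem~\ref{t2.2} gives
$(ii)\Leftrightarrow(iii)$.
\end{proof}

\begin{remark}\label{r4.2}
Under the equivalent conditions of Theorem~\ref{t1.2}, estimate \eqref{4.1}
shows that the norm of $T_t$ on $L^1(\bbR^n,\Mat)$ is at most
$\sum_{j=1}^me^{tF(0)_{j,j}}$. This bound is attained for $F=0$: then
$T_t(\phi I_m)=\phi J_m$ for scalar $\phi$, and $\|J_m\|=m$.\hfill$\diamond$
\end{remark}

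Our last result explains why the trace in \eqref{1.3} cannot be dropped. It
contains \cite[Theorem~4.15]{GP17}, where $F$ is also assumed to be continuous
and conditionally positive semidefinite.

\begin{theorem}\label{t4.3}
Let $m\geq2$. Suppose that $F\colon\bbR^n\to\Mat$ is measurable and that the
real parts of its entries are bounded above. Then there is no $t>0$ for which
$T_t=(\exp_H(tF))(-i\nabla)$ is positivity preserving.
\end{theorem}

\begin{proof}
Take a nonzero scalar function $0\leq\phi\in C_0^\infty(\bbR^n)$, and put
$f=\phi\,e_1e_1^*\geq0$ and $g=T_tf$. From
$g^\wedge=\phi^\wedge e_1e_1^*\exp_H(tF)$ we read off
\[
g_{2,1}=0,\qquad (g_{1,2})^\wedge=\phi^\wedge e^{tF_{1,2}}.
\]
The exponential has no zeros, so $g_{1,2}\neq0$ in $L^2(\bbR^n)$. Thus, on a
set of positive measure, $g(x)$ is not self-adjoint and hence not positive
semidefinite.
\end{proof}

\end{document}
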